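\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times}
\usepackage{enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\cro}{cr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\title{Pfaffian Order-Disorder Correlations of Planar Dimers\\
from a Single Crossing Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Aizenman, La\'inz Valc\'azar and
Warzel that the order-disorder correlation functions of a planar dimer model
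are Pfaffian. A disorder line is attached to every site of the graph. One
count of crossings then identifies the order-disorder partition functions,
signs included, with the principal Pfaffians of one explicit matrix. The
theorem follows by expanding a Pfaffian along a row. Neither the double dimer
model nor Kasteleyn's theorem is used.
\end{abstract}

\section{Introduction}

Pfaffians entered the study of planar dimer covers with the work of Kasteleyn,
Temperley and Fisher on the partition function \cite{Kas63,TF61}. They also
govern the correlations of monomers placed around a single face. This has been
shown in several settings, among them boundary monomer correlations
\cite{PR08,GJL16}, graphical condensation \cite{Kuo06,Ciu14,Spe16} and
matchgate identities \cite{CG14}. For monomers in the bulk the Pfaffian rule
fails. Aizenman, La\'inz Valc\'azar and Warzel \cite{ALW} proved that it is
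restored, on every planar graph, when each monomer is paired with a disorder
line in the manner of Kadanoff and Ceva \cite{KC71}.

The purpose of this note is to give a simpler proof of their theorem. The
proof in \cite{ALW}, like its Ising counterpart \cite{ADTW}, works with two
copies of the system. It decomposes their overlay into loops and paths, sorts
the configurations by how the paths connect the monomers, and proves two signed
switching identities with the help of a lemma on intersection parities. The
other natural route goes through a Kasteleyn orientation. There one has to
construct the orientation, compare covers along alternating cycles, and then
determine the overall sign of the Pfaffian for each set of deleted sites. That
last step is the main work in \cite{GJL16,CG14}, already for monomers on the
boundary.

These steps can be avoided by drawing a disorder line from \emph{every} site,
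whether or not it carries a monomer. The lines order the sites, they put a sign
on each edge, and they close each dimer into a loop. Since two loops cross an
even number of times, the resulting matrix $A$ satisfies
\[
 \Pf A_{\V\setminus M}\ =\
 \text{the partition function with order-disorder pairs at $M$}
\]
term by term, for every set of sites $M$ (Lemma~\ref{lem:main}). What remains
is a classical identity for Pfaffians, whose short proof is included.

The ingredients have the following sources. Closing up the disorder lines
inside a face and using the even intersection of loops is taken from
\cite{ALW}, where it is applied to double dimer paths. Reading Pfaffian signs
from crossings goes back to Stembridge \cite{Ste90}, Tesler \cite{Tes00} and
Norine \cite{Nor08}. The closest argument is that of Speyer \cite{Spe16}, who
proves Kasteleyn's theorem and the boundary case by deforming a drawing whose
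vertices lie on a circle. The signs used below are those which such a
deformation would produce if each site travelled along its line. Defect lines
running from monomers to the boundary of a square lattice appear in the
Grassmann calculations of Allegra and Fortin \cite{AF14}. The Pfaffian identity
is found in \cite{DW95} (see \cite{Knu96} for its history), and the proof given
here is Ohta's, as presented in \cite{CG14}. The point of this note is
Lemma~\ref{lem:main}: the disorder lines themselves supply the Kasteleyn signs,
and with this choice no sign is left to be determined.

\section{Dimer covers and monomers}

Let $\G=(\V,\E)$ be a finite graph with edge weights $K:\E\to\C$. For
$M\subset\V$, let $\Omega(M)$ be the set of \emph{dimer covers with monomers at
$M$}. These are the sets $\omega\subset\E$ which cover each site of
$\V\setminus M$ exactly once and no site of $M$. Put
\be
 \chi_K(\omega):=\prod_{e\in\omega}K_e\,,\qquad
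 Z:=\sum_{\omega\in\Omega(\emptyset)}\chi_K(\omega)\,.
\ee
Correlation functions are normalized by $Z$, so as in \cite{ALW} it is assumed
that $Z\neq0$. In particular $|\V|$ is even. Parallel edges are allowed.
Self-loops belong to no cover and are discarded.

\section{An exchange relation for Pfaffians}

Nothing in this section depends on planarity. Let $A$ be an antisymmetric
matrix indexed by a finite ordered set $\V$. Two pairs $u<v$ and $u'<v'$
\emph{interlace} if $u<u'<v<v'$ or $u'<u<v'<v$. The sign of a pairing $\pi$ is
$(-1)^{\cro(\pi)}$, where $\cro(\pi)$ counts the couples of its pairs which
interlace \cite{Ste90}. Thus the principal Pfaffians of $A$ are
\be\label{eq:P}
 P(S):=\Pf A_S=\sum_{\pi\text{ pairing of }S}(-1)^{\cro(\pi)}
 \prod_{\{u<v\}\in\pi}A_{uv}\,,\qquad P(\emptyset)=1\,.
\ee
Write $\sigma_S(u):=(-1)^{|\{s\in S:\ s<u\}|}$, let $\triangle$ denote the
symmetric difference, and abbreviate $\{u\}$ to $u$.

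\begin{lemma}[Exchange relation]\label{lem:exchange}
For any $S,T\subset\V$ of odd cardinality,
\be\label{eq:exchange}
 \sum_{u\in S\triangle T}\sigma_{S\triangle T}(u)\,
 P(S\triangle u)\,P(T\triangle u)=0\,.
\ee
\end{lemma}

\begin{proof}
Define a vector $p_S$ by $p_S(v):=\sigma_S(v)P(S\setminus v)$ for $v\in S$, and
$p_S(v):=0$ otherwise. Then $(Ap_S)(u)$ is the first-row expansion of the
Pfaffian whose indices are $u$ followed by $S$. It vanishes for $u\in S$, where
an index is repeated, and it equals $\sigma_S(u)P(S\cup u)$ for $u\notin S$.
Since $\sigma_S\sigma_T=\sigma_{S\triangle T}$, the terms of
\eqref{eq:exchange} with $u\in T\setminus S$ add up to $p_T^{\top}Ap_S$.
Likewise the others add up to $p_S^{\top}Ap_T$. The two cancel because $A$ is
antisymmetric.
\end{proof}

\section{Disorder lines and order-disorder pairs}

From now on $\G$ is embedded in the plane. Edges and lines are piecewise smooth
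and cross transversally, at finitely many points. A \emph{disorder line} $\ell$
is a curve which avoids the sites. It acts by multiplying each $K_e$ by
$(-1)^{(e|\ell)}$, where $(e|\ell)$ is the number of its crossings with $e$.

\begin{definition}[\cite{ALW}]\label{def:pairs}
Pairs $(x_j,\ell_j)$, $j=1,\dots,2n$, of distinct sites and disorder lines are
\emph{canonical} if:
\begin{enumerate}[i.]
\item the lines start at a common point of a face, the \emph{grand central};
\item $\ell_j$ ends in a face adjacent to $x_j$, and is joined to $x_j$ within
that face;
\item the lines, so prolonged, are simple and meet only at their common start.
\end{enumerate}
They are \emph{cyclically ordered} if they are labeled in the order in which
the lines emerge from the grand central. For $J\subset\{1,\dots,2n\}$, the
correlation function of the order-disorder variables $\mu_j$, $j\in J$, is
\be\label{eq:mu}
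 \Big\langle\prod_{j\in J}\mu_j\Big\rangle:=\frac1Z
 \sum_{\omega\in\Omega(\{x_j:\,j\in J\})}\chi_K(\omega)\,
 (-1)^{\sum_{e\in\omega}\sum_{j\in J}(e|\ell_j)}\,.
\ee
\end{definition}

That the final joins create no crossings is implicit in \cite{ALW}, in Figure~2
and in the proof of the lemma on intersection parities. Appendix~\ref{app}
shows that this convention is needed, and gives the formula which holds without
it.

\section{Pfaffian structure of the order-disorder correlations}

\begin{theorem}[Pfaffian correlations \cite{ALW}]\label{thm}
Let $\G$ be a finite planar graph with complex edge weights and $Z\ne0$. For
any cyclically ordered canonical pairs $(x_j,\ell_j)$, $j=1,\dots,2n$,
\be\label{eq:thm}
 \Big\langle\prod_{j=1}^{2n}\mu_j\Big\rangle
 =\Pf\big(\langle\mu_j\mu_k\rangle\big)_{1\le j<k\le 2n}\,.
\ee
\end{theorem}

The right side is the Pfaffian of the antisymmetric matrix with the indicated
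entries above the diagonal. For sites in cyclic order around one face, the
lines can be kept inside that face, and \eqref{eq:thm} becomes the Pfaffian
rule for boundary monomers.

To prepare for the proof, draw a small circle $C$ within the grand central,
around the common start of the lines and meeting each of them once. Let
$\lambda_{x_j}$ be the part of the prolonged line $\ell_j$ which runs from $C$
to $x_j$. It has the same crossings with edges as $\ell_j$. Now join each
remaining site $v$ in turn to $C$, by a simple arc $\lambda_v$ outside $C$
which avoids the other sites and the arcs already drawn. This is possible
because disjoint arcs, each attached to $C$ at one end only, do not disconnect
the exterior of $C$.

Order $\V$ by the positions of the arcs along $C$, starting from $x_1$, so that
$x_1<\dots<x_{2n}$. For any $M\subset\V$ put
\be\label{eq:W}
 W(M):=\sum_{\omega\in\Omega(M)}\chi_K(\omega)\,
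 (-1)^{\sum_{e\in\omega}\sum_{w\in M}(e|\lambda_w)}\,.
\ee
Then $W(\emptyset)=Z$, and the correlation function \eqref{eq:mu} is
$W(\{x_j:j\in J\})/Z$. Finally, let $A$ be the antisymmetric matrix with
\be\label{eq:A}
 A_{uv}:=\sum_{e\text{ joining }u,v}K_e\,
 (-1)^{\sum_{w\notin e}(e|\lambda_w)}\qquad\text{for }u<v\,.
\ee
In words, an edge changes sign each time it crosses the line of a site other
than its own endpoints.

\begin{lemma}[Crossing count]\label{lem:main}
For every $M\subset\V$ of even cardinality, $W(M)=P(\V\setminus M)$.
\end{lemma}

\begin{proof}
Fix $\omega\in\Omega(M)$. Close each dimer $e=\{u,v\}$ of $\omega$ into a loop,
made of $e$, the arcs $\lambda_u$ and $\lambda_v$, and the straight chord of
$C$ between the feet of these arcs. The loops of two dimers $e=\{u,v\}$ and
$e'=\{u',v'\}$ cross an even number of times, as do any two transversal closed
curves in the plane, simple or not. Inside $C$ they cross once if $e$ and $e'$
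interlace, and not at all otherwise. Outside $C$ the two dimers are disjoint
and so are the four arcs. Hence, modulo $2$,
\[
 \mathbf 1[e,e'\text{ interlace}]\ \equiv\
 (e|\lambda_{u'})+(e|\lambda_{v'})+(e'|\lambda_u)+(e'|\lambda_v)\,.
\]
Sum this over the unordered couples of dimers in $\omega$. Each site outside
$M\cup e$ lies on exactly one dimer $e'\neq e$, so
\be\label{eq:count}
 \cro(\omega)\ \equiv\ \sum_{e\in\omega}\ \sum_{w\notin M\cup e}(e|\lambda_w)\,.
\ee
By \eqref{eq:P} and \eqref{eq:A}, $P(\V\setminus M)$ is the sum over
$\omega\in\Omega(M)$ of $\chi_K(\omega)$ times $-1$ to the power
\[
 \cro(\omega)+\sum_{e\in\omega}\sum_{w\notin e}(e|\lambda_w)
 \ \equiv\ \sum_{e\in\omega}\sum_{w\in M}(e|\lambda_w)\,.
\]
This is the exponent in \eqref{eq:W}.
\end{proof}

The case $M=\emptyset$ reads $Z=\Pf A$, so Kasteleyn's theorem is obtained
along the way.

\begin{proof}[Proof of Theorem~\ref{thm}]
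Let $M=\{x_1,\dots,x_{2n}\}$. Apply Lemma~\ref{lem:exchange} to the odd sets
$S=\V\setminus x_1$ and $T=(\V\setminus M)\cup x_1$. Here $S\triangle T=M$ and
$\sigma_M(x_k)=(-1)^{k-1}$, so by Lemma~\ref{lem:main} the relation reads
\be\label{eq:rec}
 W(\emptyset)\,W(M)=\sum_{k=2}^{2n}(-1)^k\,W(\{x_1,x_k\})\,
 W(M\setminus\{x_1,x_k\})\,.
\ee
Divided by $Z^2$, this is the first-row expansion of the Pfaffian in
\eqref{eq:thm}. Any subcollection of the pairs is again canonical and
cyclically ordered, so the theorem follows by induction on $n$.
\end{proof}

\appendix
\section{Lines which cross}\label{app}

This appendix is not needed for Theorem~\ref{thm}. It concerns condition~iii of
Definition~\ref{def:pairs}.

It would not suffice to ask that the lines be disjoint before they are joined
to their sites. Take the cycle $v_1v_2v_3v_4$ with unit weights, so that $Z=2$.
Let four disjoint lines pass from the outer face to the inner one across the
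same edge, and let $(x_1,x_2,x_3,x_4)=(v_1,v_3,v_2,v_4)$. Any two of the lines
cancel. The left side of \eqref{eq:thm} is then $\frac12$, while the right side
is $0-\frac14+\frac14=0$.

Crossings, however, only introduce explicit signs, and the same proof accounts
for them.

\begin{proposition}[Arbitrary lines]
Drop condition~iii, and let the prolonged lines be any curves in general
position, labeled in cyclic order around their common start. If the $j$-th and
the $k$-th cross $c_{jk}$ times, then
\be
 (-1)^{\sum_{j<k}c_{jk}}\Big\langle\prod_{j=1}^{2n}\mu_j\Big\rangle
 =\Pf\big((-1)^{c_{jk}}\langle\mu_j\mu_k\rangle\big)_{1\le j<k\le2n}\,.
\ee
\end{proposition}

\begin{proof}
Join the remaining sites to $C$ by any arcs outside $C$ in general position,
and order $\V$ as before. For $u\ne v$ let $c(u,v)$ be the number of crossings
of $\lambda_u$ with $\lambda_v$. Put
\[
 q(S):=\sum_{\{u<v\}\subset S}c(u,v)\,,\qquad d(u):=\sum_{v\ne u}c(u,v)\,,
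\]
and multiply each entry $A_{uv}$ of \eqref{eq:A} by $(-1)^{c(u,v)}$.

The right side of \eqref{eq:count} gains the term $c(u,v)$ for each pair of
sites of $\V\setminus M$ which lie on different dimers. The new factors in $A$
supply it for the pairs which lie on the same dimer. Therefore
$P(\V\setminus M)=(-1)^{q(\V\setminus M)}W(M)$. Moreover,
\[
 q(\V\setminus M)=q(\V)-\sum_{u\in M}d(u)+q(M)\,.
\]
Each term of the exchange relation used for \eqref{eq:rec} has the form
$\pm P(\V\setminus M')P(\V\setminus M'')$ with $M'\sqcup M''=M$. The
contributions of $q(\V)$ and of $d$ thus give the same sign in every term.
Hence \eqref{eq:rec} holds for the function $M\mapsto(-1)^{q(M)}W(M)$, and the
claim follows by the same induction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ADTW} M.~Aizenman, H.~Duminil-Copin, V.~Tassion, S.~Warzel,
Emergent planarity in two-dimensional Ising models with finite-range
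interactions, \emph{Invent. Math.} 216 (2019); arXiv:1801.04960.

\bibitem{ALW} M.~Aizenman, M.~La\'inz Valc\'azar, S.~Warzel,
Pfaffian correlation functions of planar dimer covers,
\emph{J. Stat. Phys.} 166 (2017); arXiv:1609.02824.

\bibitem{AF14} N.~Allegra, J.-Y.~Fortin,
Grassmannian representation of the two-dimensional monomer-dimer model,
\emph{Phys. Rev. E} 89 (2014), 062107.

\bibitem{CG14} J.-Y.~Cai, A.~Gorenstein, Matchgates revisited,
\emph{Theory Comput.} 10 (2014); arXiv:1303.6729.

\bibitem{Ciu14} M.~Ciucu, A generalization of Kuo condensation,
arXiv:1404.5003.

\bibitem{DW95} A.~W.~M.~Dress, W.~Wenzel,
A simple proof of an identity concerning Pfaffians of skew symmetric matrices,
\emph{Adv. Math.} 112 (1995), 120--134.

\bibitem{GJL16} A.~Giuliani, I.~Jauslin, E.~H.~Lieb,
A Pfaffian formula for monomer-dimer partition functions,
\emph{J. Stat. Phys.} 163 (2016); arXiv:1510.05027.

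\bibitem{KC71} L.~P.~Kadanoff, H.~Ceva,
Determination of an operator algebra for the two-dimensional Ising model,
\emph{Phys. Rev. B} 3 (1971), 3918--3939.

\bibitem{Kas63} P.~W.~Kasteleyn, Dimer statistics and phase transitions,
\emph{J. Math. Phys.} 4 (1963), 287--293.

\bibitem{Knu96} D.~E.~Knuth, Overlapping Pfaffians,
\emph{Electron. J. Combin.} 3(2) (1996), R5.

\bibitem{Kuo06} E.~Kuo,
Graphical condensation generalizations involving Pfaffians and determinants,
arXiv:math/0605154.

\bibitem{Nor08} S.~Norine, Pfaffian graphs, $T$-joins and crossing numbers,
\emph{Combinatorica} 28 (2008), 89--98.

\bibitem{PR08} V.~B.~Priezzhev, P.~Ruelle,
Boundary monomers in the dimer model,
\emph{Phys. Rev. E} 77 (2008), 061126; arXiv:0803.2652.

\bibitem{Spe16} D.~E.~Speyer,
Variations on a theme of Kasteleyn, with application to the totally nonnegative
Grassmannian, \emph{Electron. J. Combin.} 23(2) (2016), P2.24.

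\bibitem{Ste90} J.~R.~Stembridge,
Nonintersecting paths, Pfaffians, and plane partitions,
\emph{Adv. Math.} 83 (1990), 96--131.

\bibitem{TF61} H.~N.~V.~Temperley, M.~E.~Fisher,
Dimer problem in statistical mechanics -- an exact result,
\emph{Phil. Mag.} 6 (1961), 1061--1063.

\bibitem{Tes00} G.~Tesler, Matchings in graphs on non-orientable surfaces,
\emph{J. Combin. Theory Ser. B} 78 (2000), 198--231.

\end{thebibliography}
\end{document}
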